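# Large-time convergence for the level-set mean curvature flow with driving and source terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t=(\operatorname{div}(Du/|Du|)+1)|Du|+f(x)$ in $\mathbb R^n$, $n\ge2$. For every nonnegative, compactly supported Lipschitz source and all bounded uniformly continuous initial data, we prove that $u(\cdot,t)-ct$ converges locally uniformly to a stationary solution, where $c$ is the asymptotic speed. Giga, Mitake and Tran proved this in two special cases and left the general case open.

## 1. Introduction

Let $n\ge 2$ and write
$$\mathcal F(u)=\Big(\operatorname{div}\frac{Du}{|Du|}+1\Big)|Du|.$$
The birth-and-spread model of crystal growth leads to
$$u_t=\mathcal F(u)+f(x)\ \text{ in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=u_0\in \mathrm{BUC}(\mathbb R^n),\tag{C}$$
where
$$f\in\mathrm{Lip}(\mathbb R^n),\qquad f\ge0,\qquad \operatorname{supp}f\subset B_R.\tag{1.1}$$
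Solutions are understood in the viscosity sense.

**Known results.** Following [9], Giga, Mitake, Ohtsuka and Tran [8] proved that the asymptotic speed $c=\lim_{t\to\infty}u(x,t)/t\in[0,\max f]$ exists and is independent of $u_0$. The question whether $u-ct$ converges was raised in [6]. Giga, Mitake and Tran [10] proved convergence for $f\in C^1_c$ in two cases:

1. Both $f$ and $u_0$ are radial.
2. $u_0\equiv0$, and $\{f=\max f\}$ contains a ball of radius $n-1$ and is a union of sets whose boundaries have mean curvature at most $1$. Here $c=\max f$.

Related work treats the obstacle problem [11] and the Neumann problem without a source [13]. For problems with a source on bounded domains, Jang [12] obtains the asymptotic speed and, in the radial case, the profile. To my knowledge, the results of [10] remain the best convergence results for (C).

**New result.** We remove all additional assumptions.

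**Theorem 1.** *Assume (1.1). For every $u_0\in\mathrm{BUC}(\mathbb R^n)$, the solution of (C) satisfies*
$$u(\cdot,t)-ct\to v_\infty\quad\text{locally uniformly as }t\to\infty,$$
*where $v_\infty$ is a continuous solution of $-\mathcal F(v_\infty)=f-c$ in $\mathbb R^n$.*

The main step is a statement about entire solutions.

**Theorem 2.** *Let $f$ satisfy (1.1), possibly with $f\equiv0$. Let $c\ge0$ and $h=f-c$. Let $w$ be a globally Lipschitz solution of*
$$w_t=\mathcal F(w)+h\quad\text{in }\mathbb R^n\times\mathbb R.\tag{E}$$
*If $c=0$, assume that $w$ is bounded. If $c>0$, assume that $w(x,t)\le C-c|x|$ and $w(0,t)\ge -C$. Then $w$ is nondecreasing in $t$.*

**Outline.** If $w$ is not nondecreasing, a translate of $w$ touches $w$ along a set $Z$ that is locally a graph $t=T(x)$ (§4). In the region where $h$ is not too negative, $Z$ continues backward in time (§5), and its time slices have no boundary in a weak sense (§6). These slices therefore contain separating sets, which we call walls, that move outward as time runs backward (§7). This is incompatible with the bounds on $w$ (§8).

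Proving convergence through asymptotic monotonicity is an idea of Barles and Souganidis [1]. We use the Evans–Spruck regularization [4] and the Bernstein estimate of [8]. The use of the linearized equation is in the spirit of [3]. The tangential diffusion in §5 comes from [2, 15], and §6 uses Moser's logarithmic test function.

## 2. Tools

### Standard facts

For (V1)–(V3), see [5, 7].

**(V1) Comparison.** Let $g(x,t)$ be Lipschitz. If $u_1,u_2$ are a continuous subsolution and supersolution of $u_t=\mathcal F(u)+g$ on a bounded cylinder, then $u_1-u_2$ attains its maximum on the parabolic boundary. If they are a uniformly continuous subsolution and supersolution of $u_t+\theta u=\mathcal F(u)+g$ on $\mathbb R^n\times[t_1,t_2]$, with $\theta\ge0$ and $u_1-u_2$ bounded above, then
$$\sup(u_1-u_2)(\cdot,t)\le e^{-\theta(t-t_1)}\sup(u_1-u_2)(\cdot,t_1).$$

**(V2) Stability.** Subsolutions are stable under suprema and upper half-relaxed limits. Supersolutions are stable under infima and lower half-relaxed limits.

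**(V3) Relabeling.** We have $\mathcal F(\Theta(u))=\Theta'(u)\mathcal F(u)$ for smooth increasing $\Theta$. Composition with a continuous nondecreasing function preserves subsolutions and supersolutions of $u_t=\mathcal F(u)$.

**(K) Krylov's estimate** [14, Chapter 2]. Let $dX=\beta_s\,ds+\sqrt{2a_s}\,d\mathsf B_s$ be an Itô process in $\mathbb R^m$, with $|\beta_s|\le1$ and $0\le a_s\le I$. Let $r_s\ge0$ be bounded and progressively measurable. Then, for Borel $g\ge0$,
$$\mathbb E\int_0^1(r_s\det a_s)^{1/(m+1)}\,g\Big(\int_0^s r,\ X_s\Big)ds\le C_m\|g\|_{L^{m+1}(\mathbb R^{m+1})}.$$

**(T) Unicoherence of $\mathbb R^n$.** If a closed set separates two points of $\mathbb R^n$, then one of its connected components separates them.

### A regularization

Let $h$ be bounded and Lipschitz. Let $w_1\le w_2$ be a globally Lipschitz subsolution and supersolution of (E), with $d=w_2-w_1$ bounded. A subscript $\varepsilon$ denotes mollification at scale $\varepsilon$.

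Fix $\theta\in(0,1]$. For $\lambda\in[0,1]$ put $G=(1-\lambda)w_1+\lambda w_2$, and let $G^\flat$ be its mollification at scale $1$. Let $v=v^{\varepsilon,\lambda}$ solve
$$v_t=\rho(\kappa+1)+\tilde h\quad\text{for }t>-1/\varepsilon,\qquad v=G^\flat\quad\text{at }t=-1/\varepsilon,\tag{2.1}$$
where
$$p=Dv,\quad \rho=\sqrt{\varepsilon^2+|p|^2},\quad \nu=p/\rho,\quad \kappa=\operatorname{div}\nu,\quad \tilde h=h_\varepsilon+\theta(G_\varepsilon-v).$$
By standard quasilinear theory, as in [4], $v$ is smooth in $(x,t,\lambda)$, and $v-G^\flat$ and its derivatives are bounded on finite time intervals.

Put $q=v_t$ and $A=I-\nu\otimes\nu$, so that $\rho\kappa=\operatorname{tr}(AD^2v)$. Define
$$\mathcal Pg=g_t-\operatorname{tr}(AD^2g)-\nu\cdot Dg,\qquad \mathcal Lg=\mathcal Pg+\frac2\rho AD\rho\cdot Dg.$$
The operator $\mathcal L$ is the linearization of $v_t-\rho(\kappa+1)$. With $\phi=\partial_\lambda v$, differentiating (2.1) gives
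$$(\mathcal L+\theta)q=\theta\,\partial_tG_\varepsilon,\qquad (\mathcal L+\theta)\phi=\theta d_\varepsilon,\qquad \mathcal L\rho=\nu\cdot D\tilde h-Q/\rho,\tag{2.2}$$
where $Q=\operatorname{tr}((AD^2v)^2)\ge(\rho\kappa)^2/n$. In particular $\phi\ge0$.

Set $\psi=\phi/\rho$. Since $\mathcal L(\rho\psi)=\psi\mathcal L\rho+\rho\mathcal P\psi$, we have
$$\rho\mathcal P\psi=\theta d_\varepsilon+\psi\,(Q/\rho-\nu\cdot D\tilde h-\theta\rho).\tag{2.3}$$

**Lemma 2.1.** *We have $|q|+\rho+|\tilde h|+|D\tilde h|\le C_0$, uniformly in $\varepsilon\in(0,1)$ and $\lambda$. As $\varepsilon\to0$,*
$$w_1-o(1)\le v\le w_2+o(1)$$
*locally uniformly in $(x,t)$ and uniformly in $\lambda$.*

*Proof.* The barriers $G^\flat\pm C/\theta$ bound $\tilde h$, and (2.2) bounds $q$. Since $\rho\kappa^2\ge\rho-2\rho(\kappa+1)$,
$$\mathcal L\rho+\frac\rho n\le\nu\cdot D\tilde h+\frac2n(q-\tilde h),\qquad \nu\cdot D\tilde h\le\|Dh\|_\infty+\theta\|DG\|_\infty.\tag{2.4}$$
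The maximum principle bounds $\rho$, and hence $D\tilde h$.

Every subsequential limit $v^0$ is an entire solution of $v^0_t=\mathcal F(v^0)+h+\theta(G-v^0)$, with $v^0-G$ bounded. The functions $w_1$ and $w_2$ are a subsolution and a supersolution of this equation. Apply (V1) and let $t_1\to-\infty$. ∎

The same estimates with $\theta=0$ and initial datum $u_0$ show, as in [8], that the solution of (C) is globally Lipschitz when $u_0\in C_b^\infty$.

**Lemma 2.2.** *A bounded Lipschitz solution $V$ of $\mathcal F(V)=0$ in $\mathbb R^n$ is constant.*

*Proof.* Take $h=0$ and $w_1=w_2=V$. The maximum principle gives $|q|\le Ce^{-\theta(t+1/\varepsilon)}$ and $|\tilde h|\le\theta\operatorname{osc}V+\varepsilon$. By (2.4), $\rho(\cdot,0)\le C\theta+o(1)$ with $C$ independent of $\theta$. Since $v\to V$, we get $\operatorname{Lip}V\le C\theta$ for every $\theta\in(0,1]$. ∎

## 3. Theorem 2 implies Theorem 1

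By (V1), (V2) and uniform approximation, we may assume $u_0\in C_b^\infty$. Then $\tilde u=u-ct$ is globally Lipschitz.

**Lemma 3.1.** *We have $\tilde u(0,t)\ge-C$ and $\tilde u(x,t)\le C-c\min\{|x|,t\}$.*

*Proof.* By comparison we may take $u_0=0$. Then $u$ is nondecreasing in $t$. Put
$$\overline m(t)=\sup u(\cdot,t),\qquad \underline m(t)=\min_{\overline B_R}u(\cdot,t).$$
If $k=\max_{\overline B_R}u(\cdot,t)$, then by (V3) $\max\{u,k\}$ solves the source-free equation on $[0,t]$. It therefore equals $k$. Thus $\overline m(t)=k$, and $\overline m-\underline m\le C$.

By comparison, $\overline m$ is subadditive. For fixed $t$, the function $\max\{u(x,t+s),\underline m(t)\}$ solves the equation in (C) for $s>0$: it equals $u(x,t+s)$ in $B_R$, and (V3) applies off $\operatorname{supp}f$. It therefore dominates $\underline m(t)+u(x,s)$, so $\underline m$ is superadditive. Fekete's lemma gives $\underline m(t)\le ct\le\overline m(t)$. Hence $u\le ct+C$ and $u(0,t)\ge ct-C$.

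For a unit vector $e$, the function $\Psi=C+c(t-x\cdot e+R)_+$ solves the source-free equation and dominates $u$ in $B_R$. So $\max\{u,\Psi\}$ is a source-free subsolution, and (V1) gives $u\le\Psi$. Minimize over $e$. ∎

Let $\omega$ be the set of locally uniform limits of $\tilde u(\cdot,t_k)$ with $t_k\to\infty$. It is nonempty and closed.

**Claim.** *If $V\in\omega$ is a stationary solution, then every element of $\omega$ is at most $V$.*

Let $\tilde u(\cdot,t_k)\to V$ and $\delta>0$.

Suppose $c>0$. For large $K$, the set $\{V\le-K\}$ lies outside $\overline B_R$, where $h=-c<0$. By (V3), using $0<\Theta'\le1$, the function $\max\{V,-K\}$ is a supersolution. Lemma 3.1 gives $\tilde u(\cdot,t_k)\le\max\{V,-K\}+\delta$ on $\mathbb R^n$ for large $k$. This persists for later times, which proves the claim.

Suppose $c=0$, and put
$$z_*=\sup_{y,t}\ \min_{\overline B_n(y)}u(\cdot,t).$$
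If $u(\cdot,t_1)\ge z$ on $\overline B_n(y)$, then for $t\ge t_1$ the function $u$ dominates the subsolution
$$z-\operatorname{Lip}(u)\,\big(|x-y|-n-(t-t_1)/n\big)_+.$$
Hence $V\ge z_*$.

Any limit of $u(\cdot+x_j,\cdot+s_j)$ with $|x_j|,s_j\to\infty$ is a bounded entire source-free solution. By Theorem 2 and Lemma 2.2, it increases to a constant as $t\to\infty$. By the definition of $z_*$, that constant is at most $z_*$. Thus $\limsup_{|x|,t\to\infty}u\le z_*$. It follows that $u(\cdot,t_k)\le V+\delta$ on $\mathbb R^n$ for large $k$, and comparison proves the claim.

Now let $V_0\in\omega$. There is an entire solution $w$ with $w(\cdot,0)=V_0$ and $w(\cdot,t)\in\omega$ for all $t$. By Theorem 2, $w$ is nondecreasing. So $V=\lim_{t\to-\infty}w(\cdot,t)$ is a stationary element of $\omega$ with $V\le V_0$. By the claim, every element of $\omega$ is at most $V_0$. Since $V_0$ was arbitrary, $\omega$ consists of one stationary solution. This proves Theorem 1. ∎

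## 4. The contact set

In the rest of the paper, $w$ satisfies the hypotheses of Theorem 2 and is assumed **not** to be nondecreasing. Let $L\ge1$ be a Lipschitz constant of $w$, and write $\langle t\rangle=\sqrt{1+t^2}$.

### Choice of a translate

For $\tau\ge0$ put
$$m(\tau)=\sup_{x,t}\,[w(x,t-\tau)-w(x,t)].$$
If $c>0$, the supremum may be restricted to $x\in\overline B_R$. Indeed, for $0<\delta<1$ the function $(1-\delta)w+\delta c\langle t\rangle$ is a supersolution outside $\overline B_R$. Subtracting it from $w(x,t-\tau)$ gives a function that tends to $-\infty$ at infinity. By (V1), this function attains its maximum in $\overline B_R\times\mathbb R$. Now let $\delta\to0$.

In both cases, $m$ is bounded and Lipschitz, $m(0)=0$, and $m$ is positive somewhere. For $a<0$, the function $\mu(a)=\max_{\tau\ge0}(m(\tau)+a\tau)$ is convex. The maximizer is unique wherever $\mu$ is differentiable. Fix such an $a<0$, so close to $0$ that $\mu=\mu(a)>0$ and, if $c>0$, that $a>-c$. Let $\tau_*>0$ be the maximizer.

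Translate $w$ along a maximizing sequence for $m(\tau_*)$ and pass to a limit. Time translations suffice, unless $c=0$ and the spatial points escape to infinity. In that case, translate in space as well and replace $f$ by $0$. The limit, still called $w$, satisfies the hypotheses of Theorem 2. With $W=w-at$,
$$W(x,t')\le W(x,t)+\mu\quad\text{for }t'\le t,\quad\text{with equality only if }t-t'=\tau_*.\tag{4.1}$$
The closed set
$$Z=\{(x,t):W(x,t-\tau_*)=W(x,t)+\mu\}$$
is nonempty. Set
$$\sigma=\tau_*/2,\qquad \Omega=\{h>a/2\}.$$
If $c>0$, then $\Omega\subset B_R$. If $c=0$, then $\Omega=\mathbb R^n$.

### Charts

For $\tau\in\mathbb Q$ define
$$V_\tau(x)=\min_{|t-\tau|\le\sigma}W(x,t),\qquad S_\tau=\{x:(x,t)\in Z\text{ for some }|t-\tau|<\sigma\}.$$
The function $V_\tau$ is $L$-Lipschitz. If $(x,t)\in Z$ and $|t-\tau|<\sigma$, then (4.1) shows that $t$ is the unique minimizer defining $V_\tau(x)$. Write $t=T_\tau(x)$. For all $x'$ near $x$, the minimizers are near $t$. This has the following consequences.

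* $T_\tau$ is continuous on $S_\tau$. Near $x$, neither $V_\tau$ nor $S_\tau$ depends on the choice of $\tau$ with $|t-\tau|<\sigma$.
* Near each point of $S_\tau\cap\Omega$ the minimizers are interior, so in the viscosity sense
$$\mathcal F(V_\tau)\le a-h<0.\tag{4.2}$$
* If $(x,t),(x',t')\in Z$ and $|t-t'|\le\sigma$, then
$$|W(x,t)-W(x',t')|\le L|x-x'|.\tag{4.3}$$

### Regular points

Let $O$ be $\mathbb R^n$ or a ball with rational center and radius. Call $z$ *exceptional* if, for some such $O$ and some $\tau$, two distinct components of $O\cap\{V_\tau>z\}$, or of $O\cap\{V_\tau<z\}$, have a common boundary point in $O$.

There are only countably many exceptional values. To see this for superlevel sets, choose a rational point in each of the two components. These points lie in one component of $O\cap\{V_\tau>z'\}$ exactly when $z'<z$, so they determine $z$. Sublevel sets are handled in the same way.

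Call $(x,t)\in Z$ *regular* if, in a chart with $|t-\tau|<\sigma$:

* $x$ is a Lebesgue density point of $S_\tau$;
* $V_\tau$ is differentiable at $x$ and $DV_\tau(x)\ne0$;
* $W(x,t)$ is not exceptional.

Almost every $x\in S_\tau$ either gives a regular point or satisfies $DV_\tau(x)=0$.

### Barriers

For $\eta\in[0,\sigma/2]$ put $P(s)=(|s|-\eta)_+^2$, and define
$$W_1(x,t)=\max_{|s|\le\sigma}[W(x,t-\tau_*+s)-P(s)]-\mu,\qquad W_2(x,t)=\min_{|s|\le\sigma}[W(x,t+s)+P(s)].$$
Then $w_1=W_1+at$ and $w_2=W_2+at$ are a Lipschitz subsolution and supersolution of (E), and $d=w_2-w_1$ is bounded.

Let $s_1,s_2$ be optimal in these formulas. By (4.1), $d\ge P(s_1)+P(s_2)$, and
$$\{d=0\}=\{(x,t):(x,t')\in Z\text{ for some }|t'-t|\le\eta\}.\tag{4.4}$$
On this set, $W_1(x,t)=W_2(x,t)=W(x,t')$.

Where $d<\sigma^2/4$, both $s_i$ are interior. There $|\partial_tW_i|=|P'(s_i)|\le2\sqrt d$ almost everywhere. Hence
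$$|\partial_tw_i-a|\le C\sqrt d\quad\text{a.e. in }\mathbb R^{n+1}.\tag{4.5}$$

Put $\gamma=|a|/8$, fix $\theta\in(0,1]$ with $\theta\|d\|_\infty<\gamma$, and apply the regularization of §2 to $w_1,w_2$.

**Lemma 4.1.** *There are $\psi_0,C_1>0$ with the following property. On each compact subset of $\Omega\times\mathbb R$, for small $\varepsilon$ and all $\lambda$,*
$$\rho\mathcal P\psi\ge\theta d_\varepsilon-C_1\rho\psi\qquad\text{wherever }\psi\le\psi_0.\tag{4.6}$$

*Proof.* By (4.5), $\partial_tG_\varepsilon\le a+\gamma/2+Cd_\varepsilon$. By (2.2) and the maximum principle,
$$q\le a+\gamma/2+C\phi+C'e^{-\theta(t+1/\varepsilon)}.$$
So $q\le a+\gamma$ wherever $\psi\le\psi_0$, provided $\psi_0$ and $\varepsilon$ are small. By Lemma 2.1, $\tilde h\ge a/2-2\gamma$ on the compact set. At these points
$$\rho\kappa=q-\tilde h-\rho\le-\gamma,$$
so $Q\ge\gamma^2/n$. Finally, $|D\tilde h|\le C_0\le\gamma^2/(n\rho)+C\rho$. Insert these bounds in (2.3). ∎

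## 5. Backward paths

A *backward path* from $(x_0,t_0)\in Z$ is a continuous curve $y:[0,s_0]\to\Omega$ with $y(0)=x_0$ such that:

* $(y(s),t_0-s)\in Z$ for all $s$, and this point is regular for almost every $s$;
* for all $s$,
$$W(y(s),t_0-s)=W(x_0,t_0)-\int_0^s(h(y(s'))-a)\,ds'.\tag{5.1}$$

Thus $W$ decreases along a backward path at a rate of at least $|a|/2$.

**Lemma 5.1.** *Let $(x_0,t_0)\in Z$, $0<r\le1$, and $\overline B_r(x_0)\subset\Omega$. There is a backward path $y:[0,c_nr^2]\to B_r(x_0)$ from $(x_0,t_0)$, where $c_n\in(0,1)$ depends only on $n$.*

*Proof.* We use the barriers with $\eta=0$. Then $\{d=0\}=Z$, and $w_1=w_2=w$ on $Z$.

*Step 1. There are $\varepsilon_k\to0$, $\lambda_k\in[0,1]$ and $(x_k,t_k)\to(x_0,t_0)$ with $\psi^{\varepsilon_k,\lambda_k}(x_k,t_k)\to0$.*

Otherwise there is $\delta>0$ such that $\psi\ge\delta$ for all $\lambda$, whenever $\varepsilon$, $|x-x_0|$ and $|t-t_0|$ are less than $\delta$. For such $\varepsilon,x,t$,
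$$\frac{d}{d\lambda}v^{\varepsilon,\lambda}(x_0+\lambda(x-x_0),t)=\phi+p\cdot(x-x_0)\ge0.$$
Lemma 2.1 then gives, near $(x_0,t_0)$,
$$w_2(x,t)\ge w_1(x_0,t)\ge w_2(x_0,t_0)+a(t-t_0)-(t-t_0)^2.$$
The supersolution test yields $a\ge h(x_0)$, contrary to $x_0\in\Omega$.

*Step 2. Paths in $Z$.*

Let $v=v^{\varepsilon_k,\lambda_k}$. On $[0,1]$ solve
$$dY^k_s=\nu\,ds+\sqrt{2A}\,d\mathsf B_s,\qquad Y_0^k=x_k,$$
with coefficients evaluated at $(Y_s^k,t_k-s)$. For smooth $g$, the drift of $g(Y^k_s,t_k-s)$ is $-\mathcal Pg$.

The coefficients are bounded independently of $k$, so a subsequence converges in law to a continuous process $Y$. Put $s_0=c_nr^2$. If $c_n$ is small, Doob's inequality shows that $Y([0,s_0])\subset B_r(x_0)$ with positive probability.

Let $\varsigma_k$ be the first time at which $s=s_0$, or $Y^k$ leaves $B_r(x_0)$, or $\psi=\psi_0$. By (4.6), the process
$$e^{-C_1s}\psi+\frac{\theta}{C_0}\int_0^se^{-C_1s'}d_{\varepsilon_k}\,ds',$$
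evaluated along the path and stopped at $\varsigma_k$, is a nonnegative supermartingale. Its initial value tends to zero. Hence the probability of stopping at $\psi=\psi_0$ tends to zero, and $\mathbb E\int_0^{\varsigma_k}d\,ds\to0$.

We also have
$$\mathcal Pv=\tilde h+\varepsilon_k^2/\rho,\qquad Ap\cdot p\le\varepsilon_k^2,\qquad |v-w_1|+|\tilde h-h|\le2d+o(1)$$
on compact sets. Consider the continuous functional
$$\mathcal D(y)=\int_0^{s_0}\Big(d(y(s),t_0-s)+\Big|w_1(y(s),t_0-s)-w(x_0,t_0)+\int_0^sh(y)\Big|\Big)ds.$$
Itô's formula for $v$ now shows that, for each $\delta>0$,
$$\mathbb P\big(Y^k([0,s_0])\subset B_r(x_0),\ \mathcal D(Y^k)>\delta\big)\to0.$$
This condition defines an open set of paths. Therefore $\mathcal D(Y)=0$ almost surely on the event $Y([0,s_0])\subset B_r(x_0)$. On that event, $(Y_s,t_0-s)\in Z$ and (5.1) holds.

*Step 3. Regularity.*

Let $\pi_j:\mathbb R^n\to\mathbb R^{n-1}$ delete the $j$th coordinate. Then
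$$\sum_j\det(\pi_jA\pi_j^T)=n-(n-1)|\nu|^2\ge1,$$
so one of these determinants is at least $1/n$. Put
$$I_s(y)=\int_0^s\big(\max\{h(y),a/2\}-a\big).$$
Apply (K) to each $\pi_jY^k$. For open sets $O_j\subset\mathbb R^n$, we obtain
$$\mathbb E\int_0^1\prod_{j=1}^n\mathbf 1_{O_j}\big(I_s(Y^k),\pi_jY_s^k\big)\,ds\le C\sum_j|O_j|^{1/n}.$$
By lower semicontinuity, the same bound holds for $Y$. So the expectation for $Y$ vanishes when the $O_j$ are replaced by null sets.

Let $N_\tau\subset S_\tau$ be the set of $x$ giving nonregular points. Since $DV_\tau=0$ almost everywhere on $N_\tau$, the area formula shows that each set
$$\bigcup_{\tau\in\mathbb Q}\{(W(x_0,t_0)-V_\tau(x),\pi_jx):x\in N_\tau\}$$
is null. By (5.1), almost every path from Step 2 is therefore regular at almost every time. ∎

## 6. A constancy lemma

For a compact interval $J$, let $Z_J$ be the closed set $\{x:(x,t)\in Z\text{ for some }t\in J\}$.

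**Lemma 6.1.** *Let $|t_0-\tau|<\sigma$. There are arbitrarily short compact intervals $J$, with $t_0$ in their interior, such that $\mathbf 1_{Z_J}DV_\tau$ is curl-free in $\Omega$ in the sense of distributions.*

*Proof.* We use the barriers with a small $\eta>0$.

Let $\ell(r)=r-1-\log r$ for $0<r\le1$, and $\ell(r)=0$ for $r\ge1$. For small $\alpha\in(0,\psi_0)$, choose $r_\alpha$ with $\ell(r_\alpha)=1/\alpha$, and put
$$\Theta(s)=\alpha\,\ell(r_\alpha+s/\alpha)\qquad(s\ge0).$$
This function is $C^{1,1}$, convex and nonincreasing. It satisfies $\Theta(0)=1$ and vanishes for $s\ge\alpha$. Moreover,
$$(\Theta')^2\le\alpha\Theta'',\qquad s|\Theta'(s)|\le\alpha,\qquad \Theta\le\alpha|\Theta'|.$$
Put $g=\Theta(\psi)\in[0,1]$. By (4.6), on compact subsets of $\Omega\times\mathbb R$ and for small $\varepsilon$,
$$\rho\mathcal Pg+\alpha^{-1}\big(\rho ADg\cdot Dg+\theta gd_\varepsilon\big)\le C.\tag{6.1}$$
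In this proof, constants are independent of $\alpha,\varepsilon,\lambda$.

Direct computation gives
$$\operatorname{div}(\rho A)=-\kappa p,\qquad \rho_t=\operatorname{div}((\kappa+1)p)-\rho\kappa(\kappa+1)+\nu\cdot D\tilde h.$$
Consequently,
$$\rho\mathcal Pg=(\rho g)_t-\operatorname{div}\big(\rho ADg+(\kappa+1)gp\big)+g\big(\rho\kappa(\kappa+1)-\nu\cdot D\tilde h\big).$$
Here $|(\kappa+1)p|\le|q-\tilde h|\le C$ and $\kappa(\kappa+1)\ge-1/4$.

Multiply (6.1) by $\zeta^2$, where $\zeta\in C_c^\infty(\Omega\times\mathbb R)$, and integrate by parts. Absorbing the term $2\rho\zeta ADg\cdot D\zeta$ by Young's inequality gives
$$\iint\zeta^2\big(\rho ADg\cdot Dg+gd_\varepsilon\big)\le C_\zeta\,\alpha.\tag{6.2}$$

Fix $i,j$ and $\xi\in C_c^\infty(\Omega\times\mathbb R)$. Put $X=\xi_{x_j}e_i-\xi_{x_i}e_j$. We have
$$|g_{x_j}p_i-g_{x_i}p_j|^2\le\rho^2ADg\cdot Dg.$$
Integration by parts and (6.2) therefore give
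$$\Big|\iint g\,p\cdot X\Big|\le C\sqrt\alpha.\tag{6.3}$$
We average this over $\lambda\in[0,1]$, let $\varepsilon\to0$, and then let $\alpha\to0$.

The set $\{d>0\}$ contributes nothing in this limit. Indeed, by (6.2), for each $\delta>0$ and small $\varepsilon$ its contribution is at most
$$C\alpha/\delta+C\,|\{0<d<\delta\}\cap\operatorname{supp}\xi|.$$

On $\{d=0\}$, Lemma 2.1 gives
$$\int_0^1(1-g)\rho\,d\lambda\le|\Theta'(0)|\int_0^1\phi\,d\lambda=|\Theta'(0)|\,(v^{\varepsilon,1}-v^{\varepsilon,0})\to0.$$
Also, every subsequential limit of $v$ is Lipschitz and equals $w_2$ on $\{d=0\}$. So $p$ converges weakly-$*$ to $Dw_2$ on this set. Thus (6.3) yields
$$\iint_{\{d=0\}}Dw_2\cdot X=0.$$

Hence $\mathbf 1_{\{d(\cdot,t)=0\}}Dw_2(\cdot,t)$ is curl-free in $\Omega$ for almost every $t$. Choose such a $t$ with $|t-t_0|<\eta$, and put $J=[t-\eta,t+\eta]$. For small $\eta$, we have $J\subset(\tau-\sigma,\tau+\sigma)$. By (4.4), $\{d(\cdot,t)=0\}=Z_J$, and $w_2(\cdot,t)=V_\tau+at$ on this set. The gradients of these two functions agree almost everywhere there. ∎

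## 7. Walls

We shall use the following product rule. If a bounded field $X$ is curl-free, $k$ is Lipschitz, and $Dk\wedge X=0$ almost everywhere, then $kX$ is curl-free.

Fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$.

**Lemma 7.1.** *Let $O$ be open and convex, and let $V$ be Lipschitz. Let $\chi$ be bounded, measurable and zero off a closed set $K$, with $\chi DV$ curl-free in $O$. Suppose $x\in O$ is a Lebesgue point of $\chi$ with value $1$, and $V$ is differentiable at $x$ with $DV(x)\ne0$. Put $z=V(x)$ and $e=2DV(x)/|DV(x)|^2$. Then, for small $r>0$, the set $K\cap\{V=z\}$ separates $x+re$ from $x-re$ in $O$.*

*Proof.* Choose $r$ so that $\pm(V(x\pm se)-z)>s$ for $0<s\le r$. Put $H_\delta=H((V-z)/\delta)$. By the product rule, $\chi DH_\delta=D\Pi_\delta$ for some Lipschitz function $\Pi_\delta$ on $O$. This function is locally constant off $K\cap\{|V-z|\le\delta\}$.

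The gradient of $\xi\mapsto(\Pi_\delta-H_\delta)(x+\delta\xi)$ is bounded by $C|\chi(x+\delta\xi)-1|$. It is thus uniformly bounded and tends to zero in $L^1_{\rm loc}$. So the oscillation of this function on bounded sets tends to zero. Therefore
$$\Pi_\delta(x+re)-\Pi_\delta(x-re)=\Pi_\delta(x+\delta e)-\Pi_\delta(x-\delta e)\to1.$$
If an arc in $O$ joined $x\pm re$ and avoided $K\cap\{V=z\}$, then $\Pi_\delta$ would be constant on it for small $\delta$. This is a contradiction. ∎

Suppose $x\in S_\tau\cap O$ gives a regular point, where $O$ is a rational ball or $\mathbb R^n$. Put $z=V_\tau(x)$. Exactly one component $E^+$ of $O\cap\{V_\tau>z\}$, and exactly one component $E^-$ of $O\cap\{V_\tau<z\}$, has $x$ in its closure. We call these the *sides* of $x$ in $O$. They contain $x+re$ and $x-re$, respectively.

**Lemma 7.2.** *We have $Dh\wedge DV_\tau=0$ almost everywhere on $S_\tau\cap\Omega$.*

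*Proof.* Drop the subscript $\tau$, and fix a rational ball $O\subset\Omega$. Let $x,x'\in S\cap O$ give regular points, with the same value $z$ of $V$ and the same sides $E^\pm$ in $O$.

*First, $T(x)=T(x')$.* Otherwise choose $J$ by Lemma 6.1, with $T(x)$ in its interior and $T(x')\notin J$. Since $T$ is continuous, $x$ is a density point of $Z_J$. By Lemma 7.1, $Z_J\cap\{V=z\}$ separates $E^+$ from $E^-$ in $O$. But the connected set $E^+\cup\{x'\}\cup E^-$ avoids it.

*Second, $h(x)=h(x')$.* Take short backward paths $y,y'$ from $x,x'$ at their common time, staying in $O$ and in the time interval of the chart. After their initial points, both paths lie in $E^-$. Join their endpoints by an arc in $E^-$. On this arc, $V\le z_1$ for some $z_1<z$.

By (5.1), $V\circ y$ and $V\circ y'$ are bi-Lipschitz. So for almost every $z'\in(z_1,z)$, the points $y(s)$ and $y'(s')$ at level $z'$ are both regular. They have the same upper side, since the initial parts of the paths are connected through $E^+$. They have the same lower side, since the final parts are connected through the arc.

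The first step now gives $s=s'$. Thus $V(y(s))=V(y'(s))$ for all small $s$. Differentiating (5.1) at $s=0$ gives $h(x)=h(x')$.

For each $z$ there are only countably many pairs of sides. Hence $h$ takes only countably many values on the regular points of $S\cap O\cap\{V=z\}$. By Fubini's theorem, $(V,h)$ maps each compact set of regular points in $O$ to a null subset of $\mathbb R^2$. The coarea formula gives $DV\wedge Dh=0$ at almost every regular point. At almost every other point of $S$, we have $DV=0$. ∎

**Proposition 7.3.** *Let $(x,t)\in Z$ be regular, with $x\in\Omega$. There are a closed connected set $\Gamma\ni x$, called a wall, and a component $U$ of $\mathbb R^n\setminus\Gamma$ with the following properties.*

1. *For every $x'\in\Gamma$, we have $(x',t)\in Z$, $W(x',t)=W(x,t)$ and $h(x')=h(x)$.*
2. *Suppose a backward path $y$ passes through $(x,t)$ at parameter $s$. Then, wherever $y$ is defined, $y(s')\in U$ for $s-\sigma/2\le s'<s$, and $y(s')\notin U$ for $s<s'\le s+\sigma/2$.*
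3. *$U$ contains no ball of radius greater than $n-1$.*

*Proof.* Choose $\tau\in\mathbb Q$ with $|t-\tau|<\sigma/4$. Put $V=V_\tau$ and $z=V(x)$, and let $E^\pm$ be the sides of $x$ in $\mathbb R^n$.

Take $J$ around $t$ as in Lemma 6.1. Let $\zeta$ be a Lipschitz function with compact support in $(a/2,\infty)$ and $\zeta(h(x))=1$. By Lemma 7.2 and the product rule, $\zeta(h)\mathbf 1_{Z_J}DV$ is curl-free in all of $\mathbb R^n$. By Lemma 7.1, every arc from $E^+$ to $E^-$ meets
$$Z_J\cap\{h\in\operatorname{supp}\zeta\}\cap\{V=z\}.$$
Shrink $J$ to $\{t\}$ and $\operatorname{supp}\zeta$ to $\{h(x)\}$. By compactness, every such arc meets the closed set
$$\{x':(x',t)\in Z,\ h(x')=h(x),\ V(x')=z\}.$$
By (T), a component $\Gamma$ of this set separates $E^+$ from $E^-$. It contains $x$, since $E^+\cup\{x\}\cup E^-$ is connected.

Let $U$ be the component of $\mathbb R^n\setminus\Gamma$ containing $E^+$. Then (1) holds. So does (2), because the two portions of the path lie in $E^+$ and $E^-$, respectively.

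*We next show that $\Gamma\subset\overline{E^-}$.* Since $h$ is Lipschitz and is constant on $\Gamma$, Lemma 5.1 gives a backward path from each $(x',t)$ with $x'\in\Gamma$. These paths can be taken on a common interval $[0,s_0]$, with $s_0\le\sigma/2$, each staying in $B_1(x')$. By (5.1), $x'$ lies in the closure of a component of $\{V<z\}$ that contains a ball of radius $|a|s_0/(2L)$ centered in $B_1(x')$.

Since $z$ is not exceptional, distinct components of $\{V<z\}$ have disjoint closures. Their intersections with $\Gamma$ therefore form a locally finite partition of $\Gamma$ into closed sets. As $\Gamma$ is connected and contains $x$, it lies in $\overline{E^-}$.

*Proof of (3).* Enlarge a ball in $U$ concentrically to a ball $B_r(x_*)\subset U$ that touches $\Gamma$ at a point $x'$. This ball is disjoint from $\overline{E^-}$, and $x'\in\overline{E^-}$.

Define $g_k=H(k(V-z)+2)$ on $E^-$ and $g_k=1$ elsewhere. Then $g_k=1$ near $\partial E^-$. By (4.2) and (V3), $\mathcal F(g_k)\le0$ in a fixed neighborhood of $x'$. By (V2), the same holds for the lower half-relaxed limit $\mathbf 1_{\mathbb R^n\setminus\overline{E^-}}$.

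The function $\varphi=r^2-|\cdot-x_*|^2$ touches this limit from below at $x'$. Hence
$$0\ge\mathcal F(\varphi)(x')=2r-2(n-1).\qquad∎$$

## 8. Proof of Theorem 2

Put $c_0=|a|/(2L)$. For a backward path and a parameter $s$ at which it is regular, let $\Gamma_s,U_s$ be given by Proposition 7.3.

### The case $c=0$

Here $\Omega=\mathbb R^n$. Concatenating paths from Lemma 5.1 gives a backward path $y$ defined on $[0,\infty)$. Let $s<s'\le s+\sigma/2$ be regular parameters. By (4.3) and (5.1),
$$\operatorname{dist}(\Gamma_s,\Gamma_{s'})\ge c_0(s'-s).$$
The connected set $\Gamma_{s'}$ avoids $\Gamma_s$ and contains $y(s')\notin U_s$. It therefore avoids $U_s$.

It follows that the connected set $U_s+B_{c_0(s'-s)}$ avoids $\Gamma_{s'}$. This set contains $y(s)\in U_{s'}$, so
$$U_s+B_{c_0(s'-s)}\subset U_{s'}.$$
Iterating, we find that the sets $U_s$ contain arbitrarily large balls. This contradicts Proposition 7.3(3).

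### The case $c>0$

Now every wall is compact. By Proposition 7.3(3), every $U_s$ is bounded.

Put $b=a/4$ and $\beta=|b|/2$. Define the weighted distance to infinity
$$\Lambda(x)=\inf_{\mathcal C}\int_{\mathcal C}(h-b)_+,$$
where $\mathcal C$ ranges over locally Lipschitz curves from $x$ to infinity, and the integral is with respect to arc length. The weight has compact support, so $\Lambda$ is bounded and Lipschitz. It is locally constant on $\{h<b\}$.

The function
$$\Xi(x,t)=w(x,t)-c_0^{-1}\Lambda(x)-\beta\langle t\rangle$$
has compact superlevel sets. Let $K$ be the nonempty compact set of its maximizers on $Z$.

*We claim that $h\le a/2$ on $K$.* Suppose instead that $(x_0,t_0)\in K$ and $x_0\in\Omega$. Take a backward path from this point, and let $s\downarrow0$ through regular parameters.

The point $x_0$ lies in the bounded set $U_s$. By (4.3), $\operatorname{dist}(x_0,\Gamma_s)\ge c_0s$. So every curve from $x_0$ to infinity meets $\Gamma_s$, and does so only after leaving $B_{c_0s}(x_0)$. If $x_s$ minimizes $\Lambda$ on $\Gamma_s$, then
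$$\Lambda(x_0)\ge\Lambda(x_s)+c_0s\,(h(x_0)-b)_+-o(s).$$
By Proposition 7.3(1) and (5.1), we have $(x_s,t_0-s)\in Z$ and
$$w(x_s,t_0-s)=w(x_0,t_0)-sh(x_0)+o(s).$$
Consequently,
$$\Xi(x_s,t_0-s)-\Xi(x_0,t_0)\ge s\big[-h(x_0)+(h(x_0)-b)_+-\beta\big]-o(s)\ge\beta s-o(s).$$
This contradicts maximality and proves the claim.

Finally, set $w^-(x,t)=w(x,t-\tau_*)+a\tau_*-\mu$. This is a solution of (E), and $w^-\le w$ with equality exactly on $Z$. For $0<\delta<1$, consider
$$\Phi_\delta=w^--w+\delta\,\Xi=w^--w^\delta,\qquad w^\delta=(1-\delta)w+\delta c_0^{-1}\Lambda+\delta\beta\langle t\rangle.$$
Every maximizer of $\Phi_\delta$ on $\mathbb R^{n+1}$ satisfies $\Xi\ge\max_Z\Xi$ and $w-w^-\le C\delta$. These maximizers therefore approach $K$ as $\delta\to0$. Since $a/2<b$, for small $\delta$ they form a compact subset of $\{h<b\}\times\mathbb R$.

In that open set $\Lambda$ is locally constant, and
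$$w^\delta_t-\mathcal F(w^\delta)\ge(1-\delta)h-\delta\beta\ge h.$$
Thus $w^\delta$ is a supersolution there. Apply (V1) on $(\{h<b\}\cap B_N)\times(-N,N)$, with $N$ so large that this open cylinder contains all the maximizers. It gives a maximizer on the parabolic boundary, which is a contradiction.

Both cases are impossible, so $w$ is nondecreasing in $t$. This proves Theorem 2, and with it Theorem 1. ∎
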